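\documentclass[11pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newenvironment{enumeratea}{\begin{enumerate}[\upshape (a)]\setlength{\itemsep}{.6ex}}{\end{enumerate}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\begin{document}

\title[Recovering the past under network delay]{Network evolution with macroscopic delays:\\ a sharp threshold for recovering the past}
\author{Claude}
\date{Autonomous unpublished manuscript}

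\begin{abstract}
Consider a preferential attachment tree in which each arriving vertex acts on an outdated snapshot, containing only a random fraction $U$ of the current network. We ask how much of its history the final tree reveals once its labels are erased. Without delay, not even the root can be identified with probability tending to one. We show that sufficiently stale information changes this completely: an explicit score identifies polynomially many of the earliest vertices, in their exact order of arrival. For the attachment function $k+\alpha$ and $\pr(U\le x)=x^\theta$, we prove that the transition occurs at $\theta_c=1-2/(1+\sqrt{9+8\alpha})$. Below $\theta_c$ the early history is recovered, and above it no procedure finds the root consistently. For the Barab\'asi--Albert rule, $\theta_c=1/2$. The converse rests on a multiscale coupling that moves a discrepancy away from the root by shifting arrival times. We also determine the order of the maximal degree and of the degree tail for every delay distribution, answering questions of Banerjee, Bhamidi, Dey and Sakanaveeti.
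\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A model of network growth raises two kinds of questions. Looking forward, one wants to know which degree distribution and which hubs the rule produces \cite{BA,Mori}. Looking backward, one is shown the present network without time stamps and wants to know where it started and in which order it grew. The second subject is called network archaeology \cite{NK,BDL,BB}.

In distributed systems a newcomer rarely knows the current state of the network, and has to act on an old copy of it \cite{DG}. Banerjee, Bhamidi, Dey and Sakanaveeti \cite{macro,meso} built this feature into preferential attachment, and asked whether outdated information leads to a network of a different nature. For delays comparable to the age of the network, they found a new local limit and new degree exponents \cite{macro}. Their tail estimates need moment assumptions on the delay, and they left the maximal degree and heavy-tailed delays open.

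This paper answers those forward questions, and shows that delay has a more drastic effect on the backward one. Past a critical amount of delay, the shape of the tree determines its early history exactly.

\subsection{Network evolution with delay}
Fix $\alpha\ge0$ and a \emph{delay distribution} $\mu$ on $[0,1]$ with $\mu(\{1\})<1$. For $\xi\sim\mu$, write $U=1-\xi$ for the visible fraction of the network and $\eta=-\log U$ for the delay on the logarithmic scale. Vertices are named by their arrival times.

\begin{defn}[Macroscopic delay \cite{macro}]
The tree $\cT(1)$ is the single vertex $1$, called the root, and $\cT(2)$ is the edge $\{1,2\}$. For $k\ge2$ let $S_k=\max(\lfloor kU_k\rfloor,1)$, where the $U_k$ are independent copies of $U$. Vertex $k+1$ chooses its parent $x$ among the vertices of $\cT(S_k)$, with probability proportional to $\deg(x,S_k)+\alpha$. If $S_k=1$ the parent is the root.
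\end{defn}

The main example in \cite{macro} is $\eta\sim\exp(\theta)$, that is, $\pr(U\le x)=x^\theta$. Smaller $\theta$ means older snapshots, and $\theta\to\infty$ gives the classical model.

\subsection{Rationale for the paper and overview of results}
\begin{enumeratea}
\item \textbf{Exact recovery of the early history.}
If old snapshots are consulted often enough, the first $n^\rho$ vertices of $\cT(n)$, for some $\rho>0$, can be listed in order with no error (Theorem~\ref{thm:general}). The procedure does not need to know $\mu$. For $\alpha=0$ it only compares the sizes of the two color classes of each subtree.

\item \textbf{A sharp threshold.}
For $\eta\sim\exp(\theta)$ and every $\alpha\ge0$ we find the critical delay (Theorem~\ref{thm:sharp}). The simple procedure works all the way up to it, and beyond it no procedure finds even the root. The transition leaves no trace in the degree exponent, which is analytic in $\theta$.

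\item \textbf{Hubs and degree tails for all delays.}
With no moment or regularity assumption, we determine up to constants the root degree, the maximal degree and the expected number of vertices of large degree (Theorem~\ref{thm:degrees}). The proof is based on one inequality: whatever the delay, a degree divided by its mean is dominated by a Gamma variable in the sense of moment generating functions.
\end{enumeratea}

\subsection{Organization of the paper}
Section~\ref{sec:prelim} defines the recovery problem. Section~\ref{sec:objects} introduces the copying dynamics, the exponents and the estimator. The results and their relation to earlier work are in Section~\ref{sec:results}, and the proofs are in Section~\ref{sec:proofs}. Section~\ref{sec:conclusion} lists open problems. Two auxiliary lemmas are proved in the appendix.

\section{Unlabeled trees and exact recovery}\label{sec:prelim}

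\subsection{Mathematical notation}
For $m\ge2$ put $w_x(m)=(\deg(x,m)+\alpha)\ind\{x\le m\}$ and $W_m=\sum_xw_x(m)=(2+\alpha)m-2$. Put $w_x(1)=\ind\{x=1\}$ and $W_1=1$. Graph distance is $d(\cdot,\cdot)$, and $T_v$ is the subtree formed by $v$ and its descendants. Positive constants $c,C$ may change from line to line and never depend on the size of the tree. We write $\asymp$ for equality up to such constants.

The squared Hellinger distance $d_H^2(p,p')=\sum(\sqrt p-\sqrt{p'})^2$ is subadditive over independent coordinates, and $\dtv\le d_H$. If $p,p'$ are proportional to weights $a,a'$, then
\begin{equation}\label{eq:hell}
d_H^2(p,p')\le\frac{4\sum(\sqrt a-\sqrt{a'})^2}{\sum a},\qquad(\sqrt a-\sqrt{a'})^2\le\min\Big(|a-a'|,\frac{(a-a')^2}{a}\Big).
\end{equation}

\subsection{The recovery problem}
An \emph{estimator} receives $\cT(n)$ as an unrooted tree with uniformly permuted labels, and outputs a vertex or a list of vertices. It may use $\alpha$, $\mu$ and extra randomness.

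\begin{defn}
An estimator \emph{recovers the history with exponent $\rho$} if almost surely, for all large $n$, its list begins with the vertices $1,2,\dots,\lfloor n^\rho\rfloor$ in this order. The root is \emph{not recoverable} if $\limsup_n\pr(\text{the output is vertex }1)<1$ for every estimator that outputs one vertex.
\end{defn}

A \emph{history of length $K$} is a value of the labeled tree $\cT(K)$ that has positive probability.

\begin{lem}\label{lem:two}
Let $\cH,\cH'$ be histories of length $K$. Suppose that for every $n\ge K$ their continuations to time $n$ can be coupled so that, with probability at least $c>0$, an isomorphism from the first tree to the second sends $1$ to $2$. Then the root is not recoverable.
\end{lem}

\begin{proof}
On that event the two trees can be given to the estimator as the same input, with the same extra randomness, and it errs on at least one of them. Its error probability is therefore at least $c\min(\pr(\cH),\pr(\cH'))$.
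\end{proof}

\section{Copying dynamics and alternating scores}\label{sec:objects}

\subsection{Intuition behind the threshold}
Take $\alpha=0$ and color the tree properly with two colors. A new vertex attaches to a uniformly chosen endpoint of an edge in its snapshot, so its color is a fair coin. Now count only the vertices of $T_v$. Edges inside $T_v$ contribute equally to both colors. The edge from $v$ to its parent does not, because only one of its endpoints lies in $T_v$. The color imbalance of $T_v$ therefore has a drift, equal to half the expected number of times that this one edge is chosen. The drift decreases with $v$, so it acts as a time stamp.

Without delay the drift is of order $\log n$ and is lost in noise of order $\sqrt n$. When $\pr(U\le x)=x^\theta$ with $\theta<1$, it is of order $n^{1-\theta}$. This suggests the threshold $\theta=1/2$. The harder task is to show that no other feature of the tree does better.

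\subsection{The copying construction}
For $j,k\ge2$ define
\[
\phi_k(j)=\E\big[\ind\{S_k\ge j\}/W_{S_k}\big],\qquad q_k=\pr(S_k=1)+\alpha\phi_k(2).
\]
Note that $\phi_k(j)$ is non-increasing in $j$.

\begin{lem}\label{lem:copy}
The process $(\cT(n))$ can be generated by independent choices, one for each $k\ge2$. With probability $q_k$, vertex $k+1$ attaches \emph{directly} to the root. For each $2\le j\le k$, it becomes a \emph{sibling of $j$} with probability $\phi_k(j)$, and a \emph{child of $j$} with probability $(1+\alpha)\phi_k(j)$.
\end{lem}

\begin{proof}
In the original model, the parent of $k+1$ is $x$ with conditional probability $\sum_m\pr(S_k=m)w_x(m)/W_m$. For $m\ge2$, the weight $w_x(m)$ is the number of children $j\le m$ of $x$, plus $(1+\alpha)\ind\{x\le m\}$ if $x\ge2$, or plus $\alpha$ if $x=1$. Summing over $m$ gives the stated probabilities.
\end{proof}

In both the sibling case and the child case we say that $k+1$ \emph{copies} $j$. For $\gamma\in[0,1]$ put $\kappa_\gamma=1+(1+\alpha)\gamma$ and define, by backward recursion in $j$,
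\begin{equation}\label{eq:G}
G_\gamma(j,n)=1+\kappa_\gamma\sum_{k=j}^{n-1}\phi_k(j)\,G_\gamma(k+1,n),\qquad2\le j\le n.
\end{equation}
Write $G=G_0$ and $H(n)=G(2,n)+\sum_{k=2}^{n-1}q_kG(k+1,n)$. We shall see that $\E\deg(1,n)=H(n)$ and that $\E w_v(n)=(1+\alpha)G(v,n)$ for $v\ge2$.

\subsection{Growth exponents}
Let $\omega=-1/(1+\alpha)$, and for $s>0$ let
\[
L(s)=s^{-1}\,\E[U^{s-1};U>0],\qquad s_\gamma=\inf\{s>0:\kappa_\gamma L(s)\le2+\alpha\}.
\]
The function $L$ is continuous and strictly decreasing where it is finite. We have $s_\gamma\in(0,1]$, and $\kappa_\gamma L(s_\gamma)\le2+\alpha$ by monotone convergence. Two of these exponents matter most:
\[
\lambda=s_0=\inf\{s:L(s)\le2+\alpha\},\qquad\sigma=s_{\omega^2}=\inf\{s:L(s)\le1+\alpha\}.
\]
The first is the Malthusian rate of \cite{macro} when that rate exists. The second measures the noise in the score defined next. The signal is measured by $F(x)=\E[U^{-1};U\ge1/x]$.

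\subsection{The estimator}
Root the observed tree at a vertex $r$, let $T^r_v$ be the resulting subtree at $v$, and set
\[
X^r_v=-\sum_{u\in T^r_v}\omega^{d(u,v)}.
\]

\begin{defn}[Alternating score estimator]
Choose $\hat r$ to minimize $\sum_{v\ne r}(X^r_v)^2$ over $r$. Output $\hat r$, followed by the other vertices in decreasing order of $X^{\hat r}_v$.
\end{defn}

Each score depends only on a directed edge, and it equals $-1$ plus $\omega$ times the sum of the scores of the children. Two passes over the tree and one sort therefore compute the output.

\section{Main results}\label{sec:results}

\subsection{Formal statement of results}

\begin{thm}[Sharp threshold]\label{thm:sharp}
Let $\alpha\ge0$ and $\eta\sim\exp(\theta)$, and put
\[
\theta_c=1-\frac{2}{1+\sqrt{9+8\alpha}}.
\]
\begin{enumeratea}
\item If $\theta<\theta_c$, the alternating score estimator recovers the history with some exponent $\rho>0$.
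\item If $\theta>\theta_c$, the root is not recoverable.
\end{enumeratea}
\end{thm}

Thus $\theta_c=1/2$ for $\alpha=0$, and $\theta_c\uparrow1$ as $\alpha\to\infty$. Both phases persist for general delays.

\begin{thm}[General delays]\label{thm:general}
Assume $\mu(\{1\})=0$.
\begin{enumeratea}
\item Suppose that $F(x)\ge x^\zeta$ for all large $x$, where $\zeta>\sigma/2$. Then the alternating score estimator recovers the history with every exponent $\rho<(2\zeta-\sigma)/(2+2\zeta)$.
\item If $L(s)<\infty$ for some $s<\lambda/2$, the root is not recoverable.
\end{enumeratea}
\end{thm}

\begin{rem}\label{rem:gap}
Suppose $\pr(U\le x)=x^{1-z+o(1)}$ as $x\to0$, with $0<z<1$. Then (a) applies when $L(2z)<1+\alpha$, and (b) applies when $L(2z)>2+\alpha$. For $\eta\sim\exp(\theta)$ we have $z=1-\theta$ and $L(s)=\theta/(s(s-z))$ for $s>\max(z,0)$. Hence, for $\theta<1$,
\begin{equation}\label{eq:crit}
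\sigma(\sigma-z)=\frac{\theta}{1+\alpha},\qquad\text{and}\qquad 2z>\sigma\iff2(1+\alpha)z^2>1-z\iff\theta<\theta_c.
\end{equation}
Theorem~\ref{thm:sharp}(b) shows that the condition $\zeta>\sigma/2$ cannot be lowered. Part (b) above does not reach the threshold: for $\alpha=0$ it covers only $\theta>(9-\sqrt{17})/8\approx0.61$.
\end{rem}

We turn to degrees. Let $N_{\ge k}(n)$ be the number of vertices of degree at least $k$ in $\cT(n)$. Let $J_k(n)$ be the largest $v\in[2,n]$ with $G(v,n)\ge k$, and set $J_k(n)=1$ if there is none.

\begin{thm}[Hubs and degree tails]\label{thm:degrees}
For every $\alpha\ge0$ and every delay distribution, the following hold.
\begin{enumeratea}
\item For all $n\ge2$ and $\eps\in(0,1)$, each of the ratios
\[
\frac{\deg(1,n)}{H(n)}\qquad\text{and}\qquad\frac{\max_{v\ge2}\deg(v,n)}{G(2,n)}
\]
lies in $[\eps,1/\eps]$ with probability at least $1-C\eps$.
\item For all $n\ge2$ and $k\ge1$, we have $cJ_k(n)-1\le\E N_{\ge k}(n)\le CJ_k(n)$.
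\item For every $0<s<\lambda$, we have $c_s(n/v)^s\le G(v,n)\le C(n/v)^\lambda$. If $\mu(\{1\})=0$, then $H(n)=n^{\lambda+o(1)}$. If in addition $L(s)<\infty$ for some $s<\lambda$, then $G(v,n)\asymp(n/v)^\lambda$ and $H(n)\asymp n^\lambda$.
\end{enumeratea}
\end{thm}

The limit $p(\ge k)=\lim_n\E N_{\ge k}(n)/n$ exists by \cite[Theorem 4.1(a)]{macro}.

\begin{cor}\label{cor}
Assume $\mu(\{1\})=0$.
\begin{enumeratea}
\item The maximal degree is $n^{\lambda+o(1)}$ in probability, and $p(\ge k)=k^{-1/\lambda+o(1)}$.
\item If $L(s)<\infty$ for some $s<\lambda$, then the maximal degree divided by $n^\lambda$ is tight in $(0,\infty)$, and $p(\ge k)\asymp k^{-1/\lambda}$.
\item If $\eta$ has no finite exponential moment, then $\lambda=\sigma=1$. If $\pr(\eta>t)$ is regularly varying with negative index, then the history is recovered with every exponent $\rho<1/4$.
\end{enumeratea}
\end{cor}

Part (b) holds under the Malthusian assumption of \cite{macro}, and confirms the scaling of the maximal degree predicted there. It also supplies the upper tail bound left open there for $\eta\sim\exp(\theta)$ with $\theta<1$ and $\alpha>0$. Part (c) concerns the regime that \cite[Section 6]{macro} describes as unexplored.

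\subsection{Related work}
The closest paper is \cite{macro}. Its bounds on the root degree assume $\alpha=0$, a density condition and exponential moments of $\eta$. The companion paper \cite{meso} treats shorter delays. Degree exponents and the growth of fixed vertices in a related model with memory are obtained in \cite{self}. These papers do not address recovery.

In classical uniform and preferential attachment trees, vertices $1$ and $2$ are interchangeable, so the literature seeks small confidence sets for the root \cite{BDL,BB,CCLLR,AFKLT}, also in the presence of noise \cite{DLM}. Arrival times are estimated, with errors that do not vanish, in \cite{BGLS,BBJ}. A transition in the recoverability of history as the attachment function varies is observed numerically in \cite{Young}. We know of no earlier sharp threshold for exact recovery of the root or of the arrival order in a preferential attachment model.

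Several ingredients come from elsewhere. Lemma~\ref{lem:copy} combines the redirection rule of \cite{KR} with the edge copying of \cite{macro}, and the resulting copy structure resembles the scaled attachment trees of \cite{DFF}. The score obeys the PageRank recursion \cite{BO} with a negative damping factor. Comparing a squared signal with a growth rate, and using flows of small energy, are familiar from broadcasting on trees \cite{EKPS,ADLV}. The two-sided shift in the proof of Lemma~\ref{lem:shift} is the device from Pfister's proof of the Mermin--Wagner theorem \cite{Pfister}.

\section{Proofs}\label{sec:proofs}

Section~\ref{sec:dom} collects the estimates used throughout. Theorem~\ref{thm:degrees} is proved in Section~\ref{sec:degproof}, recovery in Section~\ref{sec:rec}, and non-recovery in Sections~\ref{sec:light}--\ref{sec:block}.

\subsection{Exponential domination}\label{sec:dom}
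The first lemma is deterministic. Its proof is in Appendix~\ref{app}.

\begin{lem}\label{lem:means}
Let $2\le j\le k\le n$ and $\gamma\in[0,1]$.
\begin{enumeratea}
\item $G_\gamma(j,n)\ge G_\gamma(j,k)G_\gamma(k,n)$. In particular $G_\gamma(j,n)$ is non-increasing in $j$.
\item $c_s(n/j)^s\le G_\gamma(j,n)\le C(n/j)^{s_\gamma}$ for every $0<s<s_\gamma$.
\item If $L(s)<\infty$ for some $s<\lambda$, then $G(j,n)\ge c(n/j)^\lambda$.
\item If $\mu(\{1\})=0$, $s\le1$ and $L(s)<\infty$, then $q_k\le Ck^{s-1}$.
\end{enumeratea}
\end{lem}

A \emph{family} is specified by an optional \emph{founder} $j\ge2$ and, for each later vertex $k+1$, a set of \emph{entry choices} of total probability $r_k$. Its members are the founder, the vertices that make an entry choice, and the vertices that copy a member. We require that no entry choice copies a member. The founder and the entrants have weight $1$. A sibling of a member inherits its weight, and a child gets $\gamma$ times its weight. Let $Z$ be the total weight at time $n$, and abbreviate $G_k=G_\gamma(k,n)$. Summing over chains of copies gives
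\[
\E Z=G_j+\sum_{k<n}r_kG_{k+1},
\]
where the first term is omitted if there is no founder.

For example, the entry choice ``child of $v$'' gives the proper descendants $u$ of $v\ge2$, with weights $\gamma^{d(u,v)-1}$. The founder $2$ with the entry choice ``direct'' does the same for $v=1$. When $\gamma=0$, the variable $Z$ counts the children of $v$.

\begin{lem}[Exponential domination]\label{lem:dom}
Let $G_*=G_{j_*}$, where $j_*$ is at most the label of every possible member. For real $t<1/G_*$ put $\beta_k=tG_k/(1-tG_k)$. Then
\[
\E e^{tZ}\le(1+\beta_j)\exp\Big(\sum_{k<n}r_k\beta_{k+1}\Big),
\]
where the first factor is omitted if there is no founder.
\end{lem}

\begin{proof}
The function $\Theta(x)=-\log(1-tx)$ is convex for either sign of $t$. We first show that for $i\ge j_*$,
\begin{equation}\label{eq:key}
t+\kappa_\gamma\sum_{l=i}^{n-1}\phi_l(i)\beta_{l+1}\le\Theta(G_i)=\log(1+\beta_i).
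\end{equation}
Let $a_l=1+\kappa_\gamma\sum_{m=l}^{n-1}\phi_m(i)G_{m+1}$. Then $a_i=G_i$ and $a_n=1$, and $a_l\ge G_l$ because $\phi_m(i)\ge\phi_m(l)$. Hence
\[
\kappa_\gamma\phi_l(i)\beta_{l+1}=(a_l-a_{l+1})\Theta'(G_{l+1})\le(a_l-a_{l+1})\Theta'(a_{l+1})\le\Theta(a_l)-\Theta(a_{l+1}).
\]
Summing over $l$ and using $t\le\Theta(1)$ gives \eqref{eq:key}.

Write $\pi_i\in[0,1]$ for the weight of vertex $i$, with $\pi_i=0$ for non-members, and define
\[
M_k=\exp\Big\{\sum_{i\le k}\pi_i\Big(t+\kappa_\gamma\sum_{l=k}^{n-1}\phi_l(i)\beta_{l+1}\Big)+\sum_{l=k}^{n-1}r_l\beta_{l+1}\Big\}.
\]
Given the past, $\pi_{k+1}$ has mean $m=r_k+\kappa_\gamma\sum_{i\le k}\pi_i\phi_k(i)$. By \eqref{eq:key} and Bernoulli's inequality,
\[
M_{k+1}/M_k\le e^{-m\beta_{k+1}}(1+\beta_{k+1})^{\pi_{k+1}}\le e^{-m\beta_{k+1}}(1+\pi_{k+1}\beta_{k+1}).
\]
The right side has conditional mean at most $1$. So $M_k$ is a supermartingale, from the founder's arrival on if there is a founder. It ends at $M_n=e^{tZ}$, and \eqref{eq:key} bounds its initial value as claimed.
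\end{proof}

We record three consequences. Taking $t=1/(2G_*)$ gives $\log\E e^{tZ}\le2t\,\E Z$, so
\begin{equation}\label{eq:up}
\pr(Z\ge2\E Z+2G_*y)\le e^{-y}.
\end{equation}
Suppose that $G_{k+1}\ge\Gamma$ for all $k$ in a set over which the $r_k$ sum to $\bar r$. Taking $t=-1/\Gamma$ gives
\begin{equation}\label{eq:low}
\pr(Z\le\Gamma\bar r/4)\le e^{-\bar r/4}.
\end{equation}
Finally, for $v\ge2$ and all real $t$ for which the base on the right is positive,
\begin{equation}\label{eq:gamma}
\E e^{tw_v(n)}\le\big(1-tG(v,n)\big)^{-(1+\alpha)},\qquad\E e^{t\deg(1,n)}\le\big(1-tH(n)\big)^{-1}.
\end{equation}
The first bound follows from the lemma with $r_k=(1+\alpha)\phi_k(v)$, and from \eqref{eq:key}. For the second, use $\sum_kq_k\beta_{k+1}\le(H(n)-G_2)\Theta'(G_2)\le\Theta(H(n))-\Theta(G_2)$.

\begin{lem}\label{lem:height}
The probability that some vertex of $\cT(n)$ starts a chain of $D$ successive copies is at most $n^22^{-D}$.
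\end{lem}

\begin{proof}
Given that $k+1$ copies some $j$, we have $\E(j-1)\le k/2$ because $\phi_k$ is non-increasing. The label minus one is thus at least halved in mean at each step, and it is at least $1$ while the chain lasts. Apply Markov's inequality and a union bound.
\end{proof}

The depth of a vertex exceeds the length of its chain by at most one, so this also bounds the height.

\subsection{Hubs and degree tails: proof of Theorem~\ref{thm:degrees}}\label{sec:degproof}
Chernoff's bound applied to \eqref{eq:gamma} gives, for $v\ge2$,
\begin{equation}\label{eq:tails}
\pr\big(w_v(n)\ge yG(v,n)\big)\le2^{1+\alpha}e^{-y/2},\qquad\pr\big(w_v(n)\le\eps G(v,n)\big)\le e\eps.
\end{equation}
The second bound also holds for $\deg(1,n)$ and $H(n)$. With Markov's inequality, this proves (a) for the root.

The lower bound on the maximum follows from $\deg(2,n)\ge w_2(n)/(1+\alpha)$. By Lemma~\ref{lem:means}, $G(2,n)/G(v,n)\ge G(2,v)\ge\max(1,cv^{\lambda/2})$. Therefore
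\[
\pr\Big(\max_{v\ge2}\deg(v,n)>G(2,n)/\eps\Big)\le2^{1+\alpha}\sum_{v\ge2}e^{-G(2,v)/(2\eps)}\le C\eps.
\]

For (b), write $J=J_k(n)$. If $v>J$, then $k/G(v,n)\ge G(J+1,v)\ge c(v/(J+1))^{\lambda/2}$. By \eqref{eq:tails}, these vertices contribute at most $CJ$ to $\E N_{\ge k}(n)$. If $2\le v\le J/y$, then $G(v,n)\ge cy^{\lambda/2}k$. For a large constant $y$, each such vertex has degree at least $k$ with probability at least $1/2$.

Part (c) follows from Lemma~\ref{lem:means}(b)--(d) and
\[
G(2,n)\le H(n)\le Cn^\lambda+C\sum_{k<n}k^{s-1}(n/k)^\lambda,
\]
where we take $s=\lambda$ in general, and $s<\lambda$ under the additional assumption. \qed

\subsection{Exact recovery: proofs of Theorems~\ref{thm:general}(a) and \ref{thm:sharp}(a)}\label{sec:rec}
Write $X_v=X^1_v$. Let $V(m)=\sum_{k=2}^{n-1}\pr(S_k=m)$ be the expected number of times that snapshot $m$ is used, and put
\[
x_v=\sum_{k=2}^{n-1}\phi_k(v)=\sum_{m\ge v}\frac{V(m)}{W_m}\quad(v\ge2),\qquad x_1=|\omega|\sum_{k=2}^{n-1}q_k=|\omega|V(1)+(1+\omega)x_2.
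\]

\noindent\textbf{Step 1: the scores are close to $x_v$.}
Let $j\ne v$ be a vertex of $T_v$. Copies of $j$ contribute
\[
-\phi_k(j)\big(\omega^{d(j,v)}+(1+\alpha)\omega^{d(j,v)+1}\big)=0
\]
to the expected increment of $X_v$ at step $k$. Only the entry choice remains. It contributes $\phi_k(v)$ if $v\ge2$, and $|\omega|q_k$ if $v=1$. So $X_v-x_v$, viewed as a process in $n$, is a martingale whose initial value lies in $[-1,0]$.

The jumps of $X_v$ have modulus at most $1$, and their squares sum to at most $Q_v=\sum_{u\in T_v}\omega^{2d(u,v)}$. Since $e^{y-y^2}\le1+y$ for $y\ge-1/2$, the usual exponential supermartingale gives
\[
\pr\big(|X_v-x_v|>1+tQ_v+y/t\big)\le2e^{-y},\qquad0<t\le1/2.
\]
We have $Q_v=1+\omega^2Z$ for a family with $\gamma=\omega^2$. Lemma~\ref{lem:means}(b),(d) gives $\E Z\le Cn^\sigma\log n$ and $G_*\le Cn^\sigma$. Take $t=n^{-\sigma/2}$ and $y=3\log n$, and use \eqref{eq:up} and Lemma~\ref{lem:height}. With probability $1-O(n^{-2})$,
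\begin{equation}\label{eq:noise}
\max_v|X_v-x_v|\le Cn^{\sigma/2}\log n,\qquad\text{and the height of }\cT(n)\text{ is at most }C\log n.
\end{equation}
By Borel--Cantelli, this holds almost surely for all large $n$.

\smallskip\noindent\textbf{Step 2: the order.}
Given $U>0$ and $m\ge2$, the number of integers $k$ with $m\le kU<m+1$ lies between $1/(2U)$ and $2/U$. Also $V(1)\ge\E\min(2/U,n)-2$. Hence
\[
\tfrac12F\big(n/(m+1)\big)\le V(m)\le V(1)+2,\qquad m\ge2.
\]
For $2\le m\le n^\rho$ and $v>m$, it follows that $x_m-x_v\ge V(m)/W_m\ge cn^{\zeta-\rho(1+\zeta)}$. This exponent exceeds $\sigma/2$. By \eqref{eq:noise}, the list is correct once the root is correct. We also obtain $V(1)\ge cn^\zeta$ and $\max_vx_v\le CV(1)\log n$.

\smallskip\noindent\textbf{Step 3: the root.}
Let $r\ne1$, and let $1=a_0<a_1<\dots<a_\ell=r$ be the path to $r$. Moving the root to $r$ changes only the scores on this path. Put $X'_i=X^r_{a_{i-1}}$ for $1\le i\le\ell$, and $X'_0=0$. Then
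\[
X'_{i+1}=\omega X'_i+X_{a_i}-\omega X_{a_{i+1}},
\]
and the objective at $r$ exceeds the objective at $1$ by $\sum_{i=1}^\ell(X_i'^2-X_{a_i}^2)$. Define $x'_i$ by the same recursion with $x$ in place of $X$. By \eqref{eq:noise} and Step 2, replacing $X$ by $x$ changes this sum by at most $CV(1)n^{\sigma/2}\log^5n$. That is $o(V(1)^2)$, uniformly in $r$.

The differences $D_i=x'_i-x_{a_i}$ satisfy $D_1=b_1$ and $D_{i+1}=\omega D_i+b_{i+1}$, where
\[
b_1=x_1-(1+\omega)x_{a_1}\ge|\omega|V(1),\qquad b_{i+1}=(1+\omega)(x_{a_i}-x_{a_{i+1}})\ge0.
\]
Their partial sums $\sum_{i\le I}D_i=\sum_{l\le I}b_l(1-\omega^{I-l+1})/(1-\omega)$ are non-negative. The numbers $x_{a_1},\dots,x_{a_\ell}$ are non-negative and non-increasing, so $\sum_ix_{a_i}D_i\ge0$ by summation by parts. Therefore
\[
\sum_i(x_i'^2-x_{a_i}^2)=\sum_iD_i^2+2\sum_ix_{a_i}D_i\ge\omega^2V(1)^2,
\]
and $\hat r=1$ for large $n$. This proves Theorem~\ref{thm:general}(a). Theorem~\ref{thm:sharp}(a) follows from \eqref{eq:crit} and $F(x)=\theta(x^z-1)/z$. \qed

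\begin{proof}[Proof of Corollary~\ref{cor}]
Parts (a) and (b) follow from Theorem~\ref{thm:degrees}. In (c), $L(s)=\infty$ for $s<1$, so $\lambda=\sigma=1$. Under regular variation, $F(e^t)\ge e^{(1-\eps)t}\pr((1-\eps)t<\eta\le t)=e^{(1-\eps+o(1))t}$ for every $\eps\in(0,1)$. So Theorem~\ref{thm:general}(a) applies with any $\zeta\in(1/2,1)$.
\end{proof}

\subsection{Light delays: proof of Theorem~\ref{thm:general}(b)}\label{sec:light}
We use the Kabanov--Liptser--Shiryaev criterion \cite[Chapter VII, \S6]{Shiryaev}. Suppose two laws $P,P'$ of a discrete-time process satisfy $P\ll P'$ on every finite horizon. If the squared Hellinger distances between their one-step conditional laws are $P$-almost surely summable, then $P\ll P'$.

Choose $k_0\ge2$ with $\pr(S_{k_0}\ge2)>0$, and let $M=2k_0-2$. Attach vertices $3,\dots,k_0$ to $1$ and vertices $k_0+1,\dots,M$ to $2$. This tree has an automorphism $\iota$ exchanging $1$ and $2$, which we extend by the identity to labels above $M$. Choose $K\ge M$ with $\pr(S_K\ge M)>0$. Attach $M+1,\dots,K$ to $1$ to form $\cH$, and to $2$ to form $\cH'$.

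Identify the continuations of $\cH$ and $\cH'$ through $\iota$. All snapshots $m\ge M$ then agree. So the two attachment laws at step $k$ differ only on $\{1,\dots,M\}$, where both are positive. At each of these vertices they differ by at most $\pr(S_k<M)\le Ck^{s-1}$.

Fix $s'\in(2s,\lambda)$. Apply the lower tail bounds of Section~\ref{sec:degproof} along powers of two. They show that almost surely $w_x(n)\ge n^{s'}$ for all $x\le M$ and all large $n$. The probability of attaching to such an $x$ at step $k$ is therefore eventually at least $cw_x(\lfloor ck\rfloor)/k\ge c'k^{s'-1}$. The squared Hellinger distances are eventually $O(k^{2s-1-s'})$, which is summable. The two laws are thus at total variation distance less than $1$, and Lemma~\ref{lem:two} applies. \qed

\subsection{Non-recovery above the threshold: proof of Theorem~\ref{thm:sharp}(b)}\label{sec:above}
If $\theta\ge1$, then $L$ is finite everywhere and Theorem~\ref{thm:general}(b) applies. So let $\theta_c<\theta<1$ and $z=1-\theta$. By \eqref{eq:crit}, $0<2z<\sigma\le1$. Fix
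\[
s\in(2z,\sigma),\qquad\delta=(s-2z)/10,\qquad\eps=\delta/10.
\]
In this family $\pr(S_k=m)=c_mk^{-\theta}$ for $1\le m<k$, where $c_1=2^\theta$ and $c_m=(m+1)^\theta-m^\theta$ for $m\ge2$. So vertex $k+1$ attaches to $x$ with probability $k^{-\theta}A_x(k)$, where
\[
A_x(k)=\sum_{m<k}c_m\frac{w_x(m)}{W_m},\qquad\sum_xA_x(k)=k^\theta.
\]
The future depends on the past only through the unrooted tree and the numbers $A_x$.

Take two histories of length $K$ and an isomorphism $\iota$ between their trees. Primes refer to the second history. Define the \emph{discrepancy} $\Delta_x=A'_{\iota(x)}(K)-A_x(K)$ and the \emph{mass} $m_x=w_x(K)+K^zA_x(K)$, and put
\[
\|\Delta\|_1=\sum_x|\Delta_x|,\qquad\|\Delta\|^2=\sum_x\Delta_x^2/m_x.
\]
Note that $m_x\ge1$, that $\sum_xm_x\asymp K$, and that masses increase with time. We call the histories \emph{close through $\iota$} if
\begin{equation}\label{eq:close}
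\|\Delta\|_1\le K^{(1-s)/2+\delta}\qquad\text{and}\qquad\|\Delta\|^2\le K^{-s+3\delta}.
\end{equation}
For close histories,
\begin{equation}\label{eq:small}
K^{2z}\|\Delta\|^2\le K^{-7\delta}\qquad\text{and}\qquad K^{-\theta}\|\Delta\|_1\le K^{-1/2}.
\end{equation}

\begin{prop}[Closeness propagates]\label{prop:block}
There are $a,c>0$ such that for each large $K$ there is an integer $K'\in[K^{1+a}/2,K^{1+a}]$ with the following property. Let two histories of length $K$ be close through $\iota$, and let $K\le n\le K'$. Their continuations can be coupled so that, with probability at least $1-K^{-c}$, the map $\iota$ extends to an isomorphism at time $n$. For $n=K'$ one can also require that the extended histories be close through this extension.
\end{prop}

\noindent\textbf{Completing the proof of Theorem~\ref{thm:sharp}(b).}
Start both histories by attaching $3$ to $1$ and $4$ to $2$. Let $\iota$ exchange $1$ with $2$ and $3$ with $4$, and fix all other labels. For $5\le k\le K$, let $x_k\in\{1,2,3,4\}$ be congruent to $k$ modulo $4$. Attach $k$ to $x_k$ in $\cH$, and to $\iota(x_k)$ in $\cH'$. Every parent of a vertex $k\ge3$ has label at most $k-2$, so both histories have positive probability.

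All snapshots $m\ge4$ agree under $\iota$. Hence $\Delta$ is supported on $\{1,2,3,4\}$ and is bounded uniformly in $K$, while these four vertices have mass at least $K/5$. The histories are therefore close when $K$ is large. Apply Proposition~\ref{prop:block} along the sequence $K,K',K'',\dots$, stopping at time $n$ in the last block. The failure probabilities sum to at most $1/2$ if $K$ is large, and Lemma~\ref{lem:two} finishes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:block}}\label{sec:block}
The two continuations will build the same forest in slightly different orders. A change in the arrival time of an edge alters $A$ at both of its endpoints, and we use this freedom to spread each $\Delta_x$ over the new descendants of $x$.

Let $b$ be an even integer in $[K^{1-\eps},2K^{1-\eps}]$. Let $K'$ be the largest integer up to $K^{1+a}$ such that $b$ divides $K'-K$. Put $R=K'/K$ and $h=K^{-1-z}$.

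We write $X\preceq Y$ if $X\le R^CY$ for large $K$, where $C$ depends only on $\alpha$ and $\theta$. This absorbs constants and powers of $\log K$. Only finitely many such $C$ occur, and we fix $a$ so small that $R^C\le K^{\eps/100}$ for all of them. An event is \emph{overwhelming} if its complement has probability smaller than every power of $1/K$.

Call a vertex \emph{old} if it is present at time $K$, and \emph{new} if it arrives in $(K,K']$. Identify the old vertices of the two histories through $\iota$, and abbreviate $A_x=A_x(K)$ and $w_x=w_x(K)$. Put $g_k=\sum_{m=K}^{k-1}c_m/W_m$. Then
\[
c\,h\min(k-K,K)\le g_k\le CK^{-z},\qquad chR^{-2}\le g_{k+1}-g_k\le Ch.
\]
By Lemma~\ref{lem:copy}, the new vertices make independent choices. Vertex $k+1$ copies a new vertex $j$ with the usual probabilities, where now $\phi_k(j)=k^{-\theta}(g_k-g_j)$. Otherwise it \emph{enters at} an old vertex $x$, which has probability
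\[
r_k(x)=k^{-\theta}(A_x+w_xg_k).
\]
Let $B_{ui}$ equal $1+\alpha$ if $u=i$, equal $1$ if $u$ is the parent of $i$, and vanish otherwise. At the end of the block,
\begin{equation}\label{eq:update}
A_u(K')=\ind\{u\text{ old}\}(A_u+w_ug_{K'})+\sum_{i\text{ new}}B_{ui}\,(g_{K'}-g_i).
\end{equation}

\smallskip\noindent\textbf{Step 1: the discrepancy is invisible within one block.}
The laws of the choices after the two histories differ only in the entry probabilities. We have $A_x+w_xg_k\ge cK^{-z}m_x\min(1,(k-K)/K)$. By \eqref{eq:hell} and \eqref{eq:small}, their squared Hellinger distance is at most
\[
K^{-\theta}\|\Delta\|_1+\sum_{K<k<K'}k^{-\theta}\sum_x\frac{\Delta_x^2}{A_x+w_xg_k}\preceq K^{-\theta}\|\Delta\|_1+K^{2z}\|\Delta\|^2\preceq K^{-7\delta}.
\]
This proves the first assertion of the proposition. For the second, we may now assume that both continuations make their choices with the law belonging to the first history. The cost is an error probability $K^{-c}$. We still compute $A'(K')$ from $A'(K)$ by \eqref{eq:update}.

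\smallskip\noindent\textbf{Step 2: the ideal shifts.}
For a new vertex $u$, let $x(u)$ be its nearest old ancestor and $d(u)=d(u,x(u))$. Put
\[
D_x=\{u\text{ new}:x(u)=x\},\qquad Q_x=m_x+\sum_{u\in D_x}\omega^{2d(u)}.
\]
The following event is overwhelming: for all old $x$ and new $u$, at time $K'$,
\begin{equation}\label{eq:forest}
|D_x|\le Rm_x\log^3K,\qquad|T_u|\le R\log^3K,\qquad d(u)\le\log^2K,\qquad Q_x\ge R^sm_x.
\end{equation}
Indeed, $D_x$ is the family with entry probabilities $r_k(x)$, and $G_1(k,K')\le CK'/k$. Thus $\E|D_x|\le CRm_x$, and \eqref{eq:up} gives the first bound. The second follows in the same way, since $T_u$ is contained in the family founded by $u$. The third follows from Lemma~\ref{lem:height}. For the last, let $K_1=K(\log K)^{2/z}$ and $s'\in(s,\sigma)$. Then $\sum_{K\le k<K_1}r_k(x)\ge cm_x\log^2K$, and $G_{\omega^2}(k+1,K')\ge c(K'/K_1)^{s'}\ge R^s$ in that range. Now apply \eqref{eq:low}.

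For $u\in D_x$ define
\[
\psi_u=\frac{\Delta_x}{Q_x}\,\omega^{d(u)+1}\sum_{v\in T_u}\omega^{2d(u,v)},\qquad\Delta^*_u=\frac{\Delta_x}{Q_x}\,\omega^{d(u)},\qquad\Delta^*_x=\frac{\Delta_x}{Q_x}\,m_x.
\]
Splitting $T_u$ into $u$ and the subtrees of its children, and using $(1+\alpha)\omega=-1$, we find that for every old or new $u$,
\begin{equation}\label{eq:flow}
\ind\{u\text{ old}\}\Delta_u-\sum_iB_{ui}\psi_i=\Delta^*_u.
\end{equation}
By \eqref{eq:update}, the new discrepancy would be $\Delta^*$ if each $g_i$ could be moved by exactly $\psi_i$. On \eqref{eq:forest}, with the masses of time $K'$ on the left,
\begin{equation}\label{eq:contract}
\|\Delta^*\|^2\le\sum_x\Delta_x^2/Q_x\le R^{-s}\|\Delta\|^2.
\end{equation}
Each new $v$ lies in $T_u$ for $d(v)$ new vertices $u$, and $|\omega|^{d(u)+2d(u,v)}\le|\omega|^{d(v)}$. Hence, by Cauchy--Schwarz,
\begin{align}
\|\Delta^*\|_1+\sum_i|\psi_i|&\le2\log^2K\sum_x\frac{|\Delta_x|}{Q_x}\Big(m_x+\sum_{v\in D_x}|\omega|^{d(v)}\Big)\notag\\
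&\le2\log^2K\sum_x|\Delta_x|\sqrt{\frac{m_x+|D_x|}{Q_x}}\le R^{(1-s)/2}\|\Delta\|_1\log^4K.\label{eq:l1}
\end{align}

On \eqref{eq:forest} we also have $|\psi_k|\le\bar\psi_k:=R^2|\Delta_{x(k)}|/m_{x(k)}$. Unlike $\psi_k$, this bound is known as soon as $k$ arrives. From the transition probabilities,
\begin{equation}\label{eq:cond}
\pr\big(x(k+1)=x\mid\text{choices up to }k\big)\le C\big(m_x+|D_x\cap[1,k]|\big)/K.
\end{equation}
Consequently, for every new label $k$,
\begin{equation}\label{eq:mom}
\E\bar\psi_k\preceq\|\Delta\|_1/K,\qquad\E\bar\psi_k^2\preceq\|\Delta\|^2/K.
\end{equation}

\smallskip\noindent\textbf{Step 3: continuous clocks.}
Labels form a permutation and cannot be shifted freely, so we generate them by ranking continuous variables. For $0\le l\le(K'-K)/b$ let
\[
\chi_l(t)=\cos^2\Big(\frac{\pi(t-K-lb)}{2b}\Big)\,\ind\{|t-K-lb|<b\},\qquad K<t<K'.
\]
These functions sum to $1$. Each has integral $b$, except the first and the last, which have integral $b/2$. For each $l$, sample $\int\chi_l$ independent points with density proportional to $\chi_l$. This gives $K'-K$ independent points $(t_i)_{i\in I}$. Call $i$ a \emph{boundary} index if it belongs to the first or the last $l$. Define the \emph{clocks}
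\[
y_i=\bar g(t_i),\qquad\bar g(t)=\frac{\theta}{2+\alpha}\int_K^tv^{\theta-2}\,dv,
\]
and let $\tau_{K+1}<\dots<\tau_{K'}$ be their ordered values.

By Bernstein's inequality and a union bound, the following event is overwhelming. Every interval $J\subset(K,K')$ contains $|J|\pm(K^{-\eps}|J|+K^{2\eps})$ of the $t_i$, and every interval $(K,t]$ contains $t-K\pm\sqrt b\log K$ of them. For the second statement, note that at most $2b$ points can fall on either side of a given $t$. We have $g_k-g_l=(1+O(1/K))(\bar g(k)-\bar g(l))$, and $\bar g'$ changes by a factor $1+O(K^{-1/2})$ over a distance $2\sqrt b\log K$. So on this event, for all new labels $k,l$,
\begin{align}
|\tau_k-g_k|&\preceq h\sqrt b,\label{eq:A}\\
|(\tau_k-\tau_l)-(g_k-g_l)|&\preceq K^{-\eps}|g_k-g_l|+hK^{2\eps}.\label{eq:B}
\end{align}
Moreover, every interval of length $t$ in the range of $\bar g$ satisfies
\begin{equation}\label{eq:C}
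ct/h-K^{2\eps}\le\#\{\text{clocks in the interval}\}\preceq t/h+K^{2\eps}.
\end{equation}

Sample the choices of the new vertices independently of the clocks. Rename vertex $k$ by the index $i$ with $y_i=\tau_k$, and let $f$ be the list of choices under the new names. Let $P$ be the law of $(f,y)$. Ranking $y$ recovers the labeled choices. The forest, the shifts $\psi$ and the event \eqref{eq:forest} are functions of $f$ alone. Put $\tilde\psi_i=\psi_i$ if \eqref{eq:forest} holds and $i$ is not a boundary index, and $\tilde\psi_i=0$ otherwise.

\begin{lem}[Shifting the clocks]\label{lem:shift}
If $(f,y)\sim P$, the law of $(f,y+\tilde\psi(f))$ is within total variation distance $K^{-c}$ of $P$.
\end{lem}

The proof is in Appendix~\ref{app}. By the lemma, we can couple $(f,y)$ and $(f',y')$, both of law $P$, so that $f'=f$ and $y'=y+\tilde\psi$ with probability at least $1-K^{-c}$. These define the two continuations. On that event their trees are isomorphic through the common index set $I$. From now on we work on that event, on \eqref{eq:forest}, and on the event that $y$ satisfies \eqref{eq:A}--\eqref{eq:C}.

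\smallskip\noindent\textbf{Step 4: the error made by ranking.}
Let $k(i)$ and $k'(i)$ be the two labels of $i$, and put $e_i=g_{k'(i)}-g_{k(i)}-\psi_i$. By \eqref{eq:update} and \eqref{eq:flow}, the discrepancy at time $K'$ is $\Delta^*-Be$. Since $\sum_iB_{ui}$ is at most the mass of $u$ at time $K'$,
\begin{equation}\label{eq:Be}
\|Be\|_1\le(2+\alpha)\sum_i|e_i|,\qquad\|Be\|^2\le(2+\alpha)\sum_ie_i^2.
\end{equation}
Let $\nu_k=\tau'_k-\tau_k$. Then $\tau_{k'(i)}-\tau_{k(i)}=\tilde\psi_i-\nu_{k'(i)}$, and \eqref{eq:B} gives
\begin{equation}\label{eq:e}
|e_i|\le2|\nu_{k'(i)}|+R^CK^{-\eps}|\psi_i|+R^ChK^{2\eps}+|\psi_i|\ind\{i\text{ boundary}\}.
\end{equation}

\emph{The first bound in \eqref{eq:close}.} Sorting does not increase $\ell^1$ distances, so $\sum_k|\nu_k|\le\sum_i|\psi_i|$. By \eqref{eq:l1}, \eqref{eq:Be} and \eqref{eq:e},
\[
\|\Delta^*-Be\|_1\le CR^{(1-s)/2}K^{(1-s)/2+\delta}\log^4K+R^CK^{2\eps}\le(K')^{(1-s)/2+\delta}
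\]
for large $K$, because $R^\delta$ dominates every power of $\log K$.

\emph{The second bound in \eqref{eq:close}.} We first bound $\nu$ uniformly. Suppose $\tau'_k>\tau_k$, and take $t$ just below $\tau'_k$. The number of $i$ with $y_i\le t<y'_i$ is at least the number of clocks $y_i$ in $(\tau_k,t]$. The case $\tau'_k<\tau_k$ is symmetric. By the lower bound in \eqref{eq:C},
\[
|\nu_k|\le Ch\Big(K^{2\eps}+\sup_t\#\{j:|\tau_j-t|\le\bar\psi_j\}\Big),
\]
where $t$ runs over the range of $\bar g$. Let $\tau_l$ be the clock nearest to $t$. By the upper bound in \eqref{eq:C}, the count is at most
\[
N_l=\#\big\{j:|j-l|\le R^C(\bar\psi_j/h+K^{2\eps})\big\}.
\]
This is a sum of indicators adapted to the successive choices. By \eqref{eq:cond}, on \eqref{eq:forest} their conditional probabilities have a sum $\Sigma_l$ satisfying
\[
\Sigma_l\preceq\sum_x\frac{m_x}{K}\Big(\frac{|\Delta_x|}{m_xh}+K^{2\eps}\Big)\preceq\frac{\|\Delta\|_1}{Kh}+K^{2\eps}.
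\]
Since $\E\exp(N_l-2\Sigma_l)\le1$, the event that $N_l\le2\Sigma_l+\log^2K$ for all $l$ is overwhelming. On it, $\max_k|\nu_k|\preceq\|\Delta\|_1/K+hK^{2\eps}$. The first and third terms of \eqref{eq:e} therefore contribute
\[
\preceq\|\Delta\|_1^2/K+K^{1+4\eps}h^2\preceq K^{-s+2\delta}
\]
to $\sum_ie_i^2$.

Boundary indices have labels within $2b$ of $K$ or $K'$. By \eqref{eq:mom}, the second and fourth terms of \eqref{eq:e} contribute $\preceq K^{-\eps}\|\Delta\|^2$ in expectation. By Markov's inequality, they contribute at most $K^{-\eps/2}\|\Delta\|^2$ with probability at least $1-K^{-\eps/4}$. Altogether $\sum_ie_i^2\preceq K^{-s+3\delta-\eps/2}$. With \eqref{eq:contract} and \eqref{eq:Be}, this gives
\[
\|\Delta^*-Be\|\le\big(R^{-s/2}+R^CK^{-\eps/4}\big)K^{(-s+3\delta)/2}\le(K')^{(-s+3\delta)/2}
\]
for large $K$. The extended histories are close, and the discarded events have total probability at most $K^{-c}$. \qed

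\section{Conclusion}\label{sec:conclusion}
Delay changes the degree exponent gradually, but it changes what can be learned about the past abruptly. The following questions are not settled here.
\begin{enumeratea}
\item \textbf{The critical point.} At $\theta=\theta_c$ the signal and the noise of the score have the same order. We expect that combining scores from many scales gives recovery, but we have no proof.
\item \textbf{Other delay distributions.} Remark~\ref{rem:gap} leaves the window $1+\alpha\le L(2z)\le2+\alpha$ for general tails. Our coupling uses the fact that one number per vertex summarizes the past. Without that property, the threshold may depend on finer features of $\mu$.
\item \textbf{How much of the history?} The largest recoverable exponent $\rho$ is unknown.
\item \textbf{Beyond affine trees.} The cancellation behind the score relies on an affine attachment function. It would be interesting to find its analogue for nonlinear rules and for graphs with cycles.
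\end{enumeratea}

\appendix
\section{Proofs of auxiliary lemmas}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:means}]
Let $p_j(i)$ be the mean weight of $i$ in the family with founder $j$ and no entrants, so that $G_\gamma(j,n)=\sum_{i=j}^np_j(i)$. Write $\kappa=\kappa_\gamma$.

(a) Split each chain of copies at its last vertex $i\le k$. This gives
\[
G_\gamma(j,n)=\sum_{i=j}^kp_j(i)\Big(1+\kappa\sum_{l=k}^{n-1}\phi_l(i)G_\gamma(l+1,n)\Big).
\]
The bracket is at least $G_\gamma(k,n)$, because $\phi_l(i)\ge\phi_l(k)$.

(b) For $j\ge2$, the event $S_k\ge j$ is the event $kU_k\ge j$. On it, $1/W_{S_k}=(1+O(1/j))/((2+\alpha)kU_k)$. Condition on $U$ and compare the sum over $k\ge j/U$ with an integral. Whenever $L(s)<\infty$, we obtain
\begin{equation}\label{eq:riemann}
\sum_{k\ge j}\phi_k(j)\Big(\frac{j}{k+1}\Big)^s=\frac{L(s)}{2+\alpha}\big(1+O(1/j)\big).
\end{equation}
Let $f^\pm(j)=(n/j)^{s_\gamma}(1\pm j^{-1/2})$. We have $\kappa L(s_\gamma+1/2)<\kappa L(s_\gamma)\le2+\alpha$. So \eqref{eq:riemann} gives $\kappa\sum_{k\ge j}\phi_k(j)f^+(k+1)\le f^+(j)$ for all $j$ beyond some $j_0$ that does not depend on $n$. For $j_0\le j\le n$, the terms with $k\ge n$ sum to at least some $c>0$, by $\phi_k(j)\ge\phi_k(n)$ and \eqref{eq:riemann}. Backward induction in \eqref{eq:G} then gives $G_\gamma(j,n)\le f^+(j)/c$ for $j\ge j_0$. The finitely many smaller $j$ follow one at a time from \eqref{eq:G} and \eqref{eq:riemann}.

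Now let $s<s_\gamma$, so that $\kappa L(s)>2+\alpha$. By Fatou's lemma and monotone convergence, there are $y>1$ and $j_0$ such that
\[
\kappa\sum_{j\le k<jy-1}\phi_k(j)\Big(\frac{j}{k+1}\Big)^s\ge1\qquad\text{for all }j\ge j_0.
\]
The bound $G_\gamma(j,n)\ge(n/(jy))^s$ is trivial when $n\le jy$. It follows for all $j\ge j_0$ by backward induction. Smaller $j$ are covered by monotonicity.

(c) Here $\gamma=0$, and $L(\lambda)=2+\alpha$ by continuity. So \eqref{eq:riemann} gives $f^-(j)\le\sum_{k\ge j}\phi_k(j)f^-(k+1)$ for $j\ge j_0$. The terms with $k\ge n$ sum to at most $C(n/j)^s$, by \eqref{eq:riemann} with exponent $s$. Iterating gives $f^-(j)\le C\sum_{i=j}^np_j(i)(n/i)^s$. For $y\ge1$, separate the terms with $i>n/y$, split the others dyadically, and use (b). The result is
\[
f^-(j)\le Cy^sG(j,n)+Cy^{s-\lambda}(n/j)^\lambda.
\]
Taking $y$ large proves the claim for $j\ge j_0$, and monotonicity does the rest.

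(d) We have $q_k\le C\,\E\min(1,(kU)^{-1})\le C\,\E(kU)^{s-1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shift}]
We compare $P$ with a law $\tilde P$ in which the choices depend on the clocks directly. Under $\tilde P$ the clocks have the same distribution as under $P$, and given $y$ the choices are independent. Index $i$ enters at $x$ with weight $A_x+w_xy_i$. It becomes a sibling of $i'$ with weight $(y_i-y_{i'})^+$, and a child of $i'$ with $1+\alpha$ times that weight. The total weight is
\[
Z_i(y)=K^\theta+W_Ky_i+(2+\alpha)\sum_{i'}(y_i-y_{i'})^+\ge K^\theta.
\]
It suffices to show that $\dtv(P,\tilde P)\le K^{-c}$ and that the shift moves $\tilde P$ by at most $K^{-c}$.

\smallskip\noindent\textbf{Comparison of $P$ and $\tilde P$.}
Condition on clocks satisfying \eqref{eq:A}. For the vertex with label $k$, the law $P$ uses $g_{k-1}-g_j$ and $g_{k-1}$ where $\tilde P$ uses $\tau_k-\tau_j$ and $\tau_k$. These differ by $\preceq h\sqrt b$. By the second inequality in \eqref{eq:hell},
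\[
\sum_{K<j<k}\big(\sqrt{g_{k-1}-g_j}-\sqrt{\tau_k-\tau_j}\big)^2\preceq h\sqrt b+\sum_{l=1}^{K'}\frac{hb}{l}\preceq hb.
\]
Entry at $x$ contributes at most $w_x(\sqrt{g_{k-1}}-\sqrt{\tau_k})^2$. By the same estimate, the sum of these terms over $x$ and $k$ is $\preceq Khb$. The first inequality in \eqref{eq:hell} now bounds the total squared Hellinger distance by $\preceq K^{1-\theta}hb=b/K\preceq K^{-\eps}$.

\smallskip\noindent\textbf{Shifting $\tilde P$.}
Let $\tilde p(f,y)$ be the density of $\tilde P$. For fixed $f$ the shift is a translation, so it is enough to compare the densities $\tilde p(f,y+\tilde\psi/2)$ and $\tilde p(f,y-\tilde\psi/2)$. Their Hellinger affinity is at least $\E_{\tilde P}\,e^{-\Lambda/2}$, where
\[
\Lambda=\log\frac{\tilde p(f,y)^2}{\tilde p(f,y+\tilde\psi/2)\,\tilde p(f,y-\tilde\psi/2)}.
\]
We show that $\Lambda\le K^{-\delta}$ with $P$-probability at least $1-K^{-c}$. The same then holds under $\tilde P$, with a smaller $c$, which proves the lemma.

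For a non-boundary index $i$, let $\ell_i$ be the distance from $y_i$ to the ends of the support of its distribution. Define
\begin{gather*}
\Lambda_1=\sum_{i\text{ not boundary}}\frac{\bar\psi_i^2}{\ell_i^2},\qquad\Lambda_2=\sum_{i\text{ copies }i'}\frac{\bar\psi_i^2}{(y_i-y_{i'})^2},\\
\Lambda_3=K^{-\theta}\sum_i\bar\psi_i\,\#\{i':|y_i-y_{i'}|\le\bar\psi_i\}.
\end{gather*}
If $\Lambda_1,\Lambda_2\le1/4$, then $\Lambda\preceq\Lambda_1+\Lambda_2+\Lambda_3$. To see this, examine the three kinds of factor in $\tilde p$.
\begin{itemize}
\item The density of a non-boundary clock is proportional to $(\chi_l/\bar g')\circ\bar g^{-1}$. The second derivative of its logarithm has modulus $\preceq\ell_i^{-2}$. These factors contribute $\preceq\Lambda_1$.
\item The weight of each choice is affine in the clocks. Its values at $y\pm\tilde\psi/2$ have product at least $1-\bar\psi_i^2/y_i^2$ times its square for an entry, and at least $1-\bar\psi_i^2/(y_i-y_{i'})^2$ times its square for a copy. Here we used $\bar\psi_i=\bar\psi_{i'}$ when $i$ copies $i'$. Entries of boundary indices do not change, and $y_i\ge\ell_i$ for the others. These factors contribute at most $2(\Lambda_1+\Lambda_2)$.
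\item Write $Z_i^\pm=Z_i(y\pm\tilde\psi/2)$. Then $\log(Z_i^+Z_i^-/Z_i^2)\le(Z_i^++Z_i^--2Z_i)/Z_i$, and
\[
Z_i^++Z_i^--2Z_i=(2+\alpha)\sum_{i'}\big(|\tilde\psi_i-\tilde\psi_{i'}|/2-|y_i-y_{i'}|\big)^+.
\]
Charge each pair to the index with the larger $\bar\psi$. The normalizing factors then contribute at most $C\Lambda_3$.
\end{itemize}

It remains to bound these sums under $P$, where the labeled choices are independent of the clocks. The densities $\chi_l$ vanish quadratically at the ends of their supports, so $\E\ell_i^{-2}\preceq(hb)^{-2}$. By independence and \eqref{eq:mom},
\[
\E\Lambda_1\preceq\|\Delta\|^2/(hb)^2\le K^{2z+2\eps}\|\Delta\|^2.
\]
Vertex $k$ copies $j$ with probability $\preceq(k-j)/K^2$, independently of $\bar\psi_j$. So, outside an event of probability $\preceq K^{-1+6\eps}$, every copy has $k-j>K^{3\eps}$. In that case \eqref{eq:B} gives $h(k-j)\preceq\tau_k-\tau_j$. Restricted to these events,
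\[
\E\Lambda_2\preceq\sum_j\E\bar\psi_j^2\sum_{k>j}\frac{1}{K^2h^2(k-j)}\preceq K^{2z}\|\Delta\|^2.
\]
Finally, restricted to \eqref{eq:C},
\[
\E\Lambda_3\preceq K^{-\theta}\sum_k\E\big(\bar\psi_k^2/h+K^{2\eps}\bar\psi_k\big)\preceq K^{2z}\|\Delta\|^2+K^{2\eps-\theta}\|\Delta\|_1.
\]
By \eqref{eq:small}, all three bounds are $\preceq K^{-7\delta+2\eps}$. Markov's inequality completes the proof.
\end{proof}

\end{document}
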